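\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
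\newcommand{\Ker}{{\mathcal K}\mathrm{er}(\chi)}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\NNum}{NNum}
\DeclareMathOperator{\NSt}{NSt}
\DeclareMathOperator{\NNumK}{NC_{\mathrm{num}}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\too}{\longrightarrow}

\title[Numerical motives as the only abelian quotient]{Kontsevich's numerical motives as the only abelian quotient of noncommutative Chow motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A22, 14C15, 18M05, 19D45}
\keywords{Noncommutative motives, numerical equivalence, semi-simplicity}

\begin{document}
\begin{abstract}
Marcolli and Tabuada identified Kontsevich's category $\NNumK(k)_F$ with the quotient of noncommutative Chow motives by the kernel of the trace pairing, and deduced that it is abelian semi-simple. We strengthen both conclusions. Let $k$ have infinite transcendence degree and let $F$ have characteristic zero. We prove that every numerically trivial correspondence factors through a numerically trivial motive, and that $\NNumK(k)_F$ is the only non-zero abelian quotient by a $\otimes$-ideal. For arbitrary $k$ and $F$, the factorization exists after adjoining at most four variables to $k$. We also determine $\NNumK(k)_F$ as an $F$-linear category whenever $k$ is not algebraic over a finite field.
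\end{abstract}

\maketitle

%-------------------------------------------------------------------
\section{Introduction and statement of results}
%-------------------------------------------------------------------
Let $k$ be a ground field and $F$ a field of coefficients. Kontsevich \cite{IAS} defined the category $\NNumK(k)_F$ by dividing the category $\NChow(k)_F$ of noncommutative Chow motives by the kernel $\Ker$ of the Euler form. Marcolli and Tabuada \cite{Konts} proved that $\Ker$ is the ideal $\cN$ which defines their category $\NNum(k)_F$. Using \cite{Semi}, they deduced that $\NNumK(k)_F$ is abelian semi-simple when one of the two fields contains the other. They later extended this to fields of the same characteristic, and showed that no other proper $\otimes$-ideal has an abelian semi-simple quotient \cite{Galois}. Tabuada \cite{Positive} proved semi-simplicity for $\chr k>0$ and $\chr F=0$.

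Our first result says that the same category is obtained by discarding only \emph{objects}. Call a noncommutative Chow motive \emph{numerically trivial} if it becomes zero in $\NNumK(k)_F$. The correspondences which factor through such a motive form a $\otimes$-ideal $\cP\subseteq\Ker$. Let $\NSt(k)_F$, the \emph{stable category}, be the pseudo-abelian envelope of $\NChow(k)_F/\cP$. We call the pair $(k,F)$ \emph{large} in either of two cases:
\begin{itemize}
\item $\chr F=0$ and $k$ has infinite transcendence degree over its prime field, as for $(k,F)=(\bbC,\bbQ)$;
\item $F$ is arbitrary and $k=k_0(z_1,z_2,\ldots)$ is a field of rational functions in infinitely many variables.
\end{itemize}

\begin{theorem}\label{thm:main}
\textup{(i)} Let $k$ and $F$ be arbitrary. Put $n=2$ if $\chr F\neq2$, and $n=4$ otherwise. A correspondence belongs to $\Ker$ if and only if its base change to $k(y_1,\ldots,y_n)$ factors through a numerically trivial motive.

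\textup{(ii)} If $(k,F)$ is large, then $\cP=\Ker=\cN$. Hence the three categories $\NSt(k)_F$, $\NNumK(k)_F$ and $\NNum(k)_F$ are equivalent.
\end{theorem}

Thus, for a large pair, Kontsevich's ideal is generated by idempotents. The model for this statement is a theorem of Vishik \cite{Vishik}: over $k_0(z_1,z_2,\ldots)$ and with $\bbF_\ell$-coefficients, numerically trivial cycles come from anisotropic varieties. With rational coefficients the commutative analogue is expected to fail, since the finite-dimensionality conjecture \cite{Kimura} rules out non-zero numerically trivial Chow motives.

Our second result removes the word ``semi-simple'' from the characterization of numerical equivalence given in \cite{Galois}, which goes back to Jannsen \cite{Jannsen}.

\begin{theorem}\label{thm:abelian}
Let $(k,F)$ be large. Let $H:\NChow(k)_F\to\cQ$ be a full $F$-linear symmetric monoidal functor to a non-zero rigid abelian symmetric monoidal category. Then the kernel of $H$ is $\Ker$. In particular, $\Ker$ is the only proper $\otimes$-ideal $\cJ$ for which the pseudo-abelian envelope of $\NChow(k)_F/\cJ$ is abelian.
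\end{theorem}

The closest commutative statement known to us concerns a single ideal: in characteristic zero, homological motives form an abelian category only if the standard conjectures hold \cite[Appendice]{Andre}.

Our third result makes the semi-simplicity theorem explicit.

\begin{theorem}\label{thm:wedderburn}
The category $\NNumK(k)_F$ is abelian semi-simple for all $k$ and $F$. If $k$ is not algebraic over a finite field and $F$ is a prime field, there is an equivalence of $F$-linear categories
$$\NNumK(k)_F\simeq\bigoplus_D\,(\mathrm{mod}\,D)^{\oplus|k|}\,,$$
where $D$ runs over the isomorphism classes of \emph{all} finite dimensional division $F$-algebras and $|k|$ is the cardinality of $k$.
\end{theorem}

The first assertion is a short consequence of \cite{Galois,Positive}; the point is the decomposition. Other fields of coefficients are obtained by extension of scalars. So, for such $k$ and any $F$, the $F$-linear category $\NNumK(k)_F$ depends only on $|k|$.

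The proofs combine symbols in the $K$-theory of $k$ with cones of correspondences. We therefore show in \S\ref{sec:tori}--\ref{sec:cones} that these cones are again Chow motives.

Two questions remain open here. We do not know whether Theorems~\ref{thm:main}(ii) and \ref{thm:abelian} hold for pairs which are not large. Also, our numerically trivial motives are direct summands of motives of smooth and proper dg categories, and we do not know whether passing to summands can be avoided.

\subsection*{Notations}
Differentials have degree $+1$. Dg categories are taken up to Morita equivalence and regarded as $k$-linear stable $\infty$-categories; $\cD(\cA)$ is the derived $\infty$-category of $\cA$. Functors between such categories are $k$-linear and derived, and \emph{continuous} means colimit preserving.

%-------------------------------------------------------------------
\section{Noncommutative Chow and numerical motives}\label{sec:motives}
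%-------------------------------------------------------------------
A dg category $\cA$ is \emph{proper} if its complexes of morphisms are perfect over $k$. It is \emph{smooth} if its diagonal bimodule is perfect, that is, if the identity is a compact object among the continuous endofunctors of $\cD(\cA)$.

Let $U$ be the universal localizing invariant, with values in the stable symmetric monoidal $\infty$-category $\Mot(k)$, and let $\one=U(k)$; see \cite{CT,HSS}. The functor $U$ is symmetric monoidal and sends exact sequences of dg categories to exact triangles. If $\cA$ is smooth and proper, then $U(\cA)$ is dual to $U(\cA^\op)$, and by \cite{CT} we have
\begin{equation}\label{eq:corep}
\Hom(U(\cA)[j],U(\cB))\simeq K_j(\cA^\op\otimes\cB)\qquad j\in\bbZ\,.
\end{equation}
The endomorphism spectrum of $\one$ is the commutative ring spectrum $K(k)$. For a compactly generated category $\cC$ we write $U(\cC)$ for the motive of its compact objects.

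Let $\NChow(k)$ be the full subcategory of the homotopy category of $\Mot(k)$ formed by the direct summands of the $U(\cA)$, with $\cA$ smooth and proper. By \eqref{eq:corep}, $\NChow(k)_F$ is the pseudo-abelian envelope of $\NChow(k)\otimes F$. A subscript $F$ denotes the image of an object or a morphism in this category.

On $K_0(\cA^\op\otimes\cB)_F$, the ideal $\Ker$ is the kernel of the Euler form. By \cite[\S6]{Konts} and \cite[Cor.~4.4]{Semi}, for all $k$ and $F$ it agrees with
$$\cN(M,M')=\{f:M\to M'\ |\ \tr(f'\circ f)=0\ \text{for all}\ f':M'\to M\}\,.$$
This is the largest proper $\otimes$-ideal \cite[Prop.~7.1.4]{AK}, and $\NNumK(k)_F=\NNum(k)_F$ is the pseudo-abelian envelope of the quotient.

\begin{definition}
A morphism of $\Mot(k)$ is \emph{$F$-torsion} if it is annihilated by an integer which is non-zero in $F$. A morphism $\zeta$ \emph{kills} an object $N$ if $\zeta\otimes\id_N=0$.
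\end{definition}

\begin{lemma}\label{lem:criteria}
\textup{(i)} The $\otimes$-ideal $\cN$ is generated by its elements of the form $f_F$, with $f:\one\to M$ a morphism of $\NChow(k)$.

\textup{(ii)} Let $f:\one\to M$ be a morphism of $\NChow(k)$, with fibre $g:L\to\one$. Then $f_F\in\cN$ if and only if $g$ is not $F$-torsion.

\textup{(iii)} If $N\in\NChow(k)$ is killed by a morphism $\zeta$ which is not $F$-torsion, then $N_F$ is numerically trivial.
\end{lemma}
\begin{proof}
(i) By rigidity, $\cN$ is generated by the spaces $\cN(\one,U(\cA)_F)$. Each is the kernel of a pairing defined over the prime field of $F$, so it is spanned by images of integral classes.

(ii) An integer $s\in\End(\one)=\bbZ$ factors through $f$ if and only if $sg=0$.

(iii) The trace $s$ of an endomorphism of $N$ factors as $\one\to N^\vee\otimes N\to\one$. Tensoring with $\zeta$ gives $s\zeta=0$, so $s$ vanishes in $F$.
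\end{proof}

%-------------------------------------------------------------------
\section{Mapping tori}\label{sec:tori}
%-------------------------------------------------------------------
In this section and the next, $k$ is any field.

\begin{proposition}\label{prop:torus}
Let $\Phi$ be an autoequivalence of a smooth and proper dg category $\cA$. Then the fibre of $\id-U(\Phi):U(\cA)\to U(\cA)$ belongs to $\NChow(k)$.
\end{proposition}

We will close up a periodic chain of categories into a circle, with monodromy $\Phi$. The geometry is borrowed from the surfaces of Inoue and Kato and their toric degenerations; see \cite{Kato,Oda}. The dg algebra $E$ below is a graded Moore algebra, in the spirit of \cite{Lazarev}. It was suggested by matrix factorizations of $s(t-s)$.

\subsection*{A toric threefold}
Define $v_n\in\bbZ^2$, for $n\in\bbZ$, by $v_0=(1,0)$, $v_1=(0,1)$ and $v_{n+2}=v_n+v_{n+1}$. In $\bbZ^3$ put $h_n=(v_n,0)$ and $w_n=(v_{n+4},1)$. Consider the smooth cone $\sigma_n=\langle w_{n-1},h_n,h_{n+1}\rangle$. Star subdivision at $w_n=w_{n-1}+h_n+h_{n+1}$, and then at $h_{n+2}=h_n+h_{n+1}$, cuts it into $\sigma_{n+1}$ and the three cones
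\begin{equation}\label{eq:cones}
\langle w_{n-1},w_n,h_n\rangle\qquad\langle w_{n-1},w_n,h_{n+1}\rangle\qquad\langle w_n,h_n,h_{n+2}\rangle\,.
\end{equation}
The later subdivisions, inside $\sigma_{n+1}$, leave these three unchanged. Hence the cones \eqref{eq:cones}, for $n\in\bbZ$, and their faces form a smooth fan. Let $X$ be its toric scheme. It is smooth, separated, and locally of finite type over $k$.

The last coordinate of $\bbZ^3$ defines a function $t:X\to\bbA^1$. Let $\bbG_m$ act on $X$ through the cocharacter $(0,0,1)$, so that $t$ has weight $1$. The shift $n\mapsto n+1$ defines an equivariant automorphism $\gamma$ of $X$ over $\bbA^1$. We read off from \eqref{eq:cones}:
\begin{itemize}
\item[(a)] The fibre $t^{-1}(0)$ is the sum of the divisors $Y_n$ attached to the rays $w_n$. Each $Y_n$ is proper, since the five maximal cones containing $w_n$ fill a neighbourhood of it.
\item[(b)] The curve $Z_n$ attached to $\langle h_n,h_{n+2}\rangle$ lies in the chart of $\langle w_n,h_n,h_{n+2}\rangle$, and $t:Z_n\to\bbA^1$ is an isomorphism.
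\item[(c)] The divisor $S_n$ attached to $h_n$ contains $Z_{n-2}$ and $Z_n$. The rays of its fan are the images $(-1,0),(1,1),(2,1),(3,1),(1,0)$ of $h_{n-2},w_{n-2},w_{n-1},w_n,h_{n+2}$. So $S_n$ is proper over $\bbA^1$, and $S_n\cap\{t\neq0\}=\bbP^1\times\bbG_m$, with $\bbG_m$ acting on the second factor.
\end{itemize}
Let $V_i$ be the union of the charts of the maximal cones which contain some $w_n$ with $4i\le n\le4i+4$, and let $W_i=V_{i-1}\cap V_i$. Then $\gamma^4V_i=V_{i+1}$. The open set $V_i$ contains $Y_{4i},\ldots,Y_{4i+4}$, $S_{4i+2}$ and $S_{4i+4}$, and $W_i$ contains $Z_{4i}$. Finally, $V_i$ meets $Y_n$ only for $4i-1\le n\le4i+5$. In particular, $t$ is invertible on $W_i\cap W_{i+1}$.

\subsection*{A sheaf of dg algebras}
Let $E=k[t][\epsilon,\epsilon^{-1}]$, where $t$ is central of degree $0$ and weight $1$, and $\epsilon$ has degree $-1$ and weight $1$. We give $E$ the $k[t]$-linear differential with $d\epsilon=t$. The element $u=\epsilon^2$ is an invertible central cocycle of weight $2$. As a complex of $k[t]$-modules,
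\begin{equation}\label{eq:E}
E=k[u^{\pm1}]\otimes\big(k[t]\,\epsilon\stackrel{t}{\too}k[t]\big)\simeq k[u^{\pm1}]\,.
\end{equation}

Let $V\subset X$ be a quasi-compact toric open subset. Write $\cM(V)$ for the category of $E$-modules in the quasi-coherent derived category of $[V/\bbG_m]$. For an equivariant complex $\cF$, write $E\otimes\cF$ for the induced module; the tensor product is over $k[t]$.

The affine toric charts of $V$ are the non-vanishing loci of invariant sections of equivariant line bundles. Hence the objects $E\otimes\cF$, with $\cF$ an equivariant line bundle, are compact generators of $\cM(V)$. For a toric open subset $V'\subset V$, the restriction $\cM(V)\to\cM(V')$ has a continuous fully faithful right adjoint. Its kernel is generated by compact objects, induced from twisted Koszul complexes of those sections. Since $V$ is smooth, equivariant coherent sheaves on it are perfect.

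By \eqref{eq:E}, an $E$-module on which $t$ acts invertibly is zero. Zariski descent then gives
\begin{equation}\label{eq:product}
\cM(W_i\cup W_{i+1})\simeq\cM(W_i)\times\cM(W_{i+1})\,.
\end{equation}

A \emph{cover} of a presentable stable category $\cC$ will mean a finite family of continuous functors $p_i:\cC\to\cC_i$, with continuous right adjoints $q_i$, such that $\id_\cC$ lies in the thick subcategory generated by the functors $q_ip_i$.

\begin{lemma}\label{lem:cover}
Let $(p_i)$ and $(p'_j)$ be covers of $\cC$ and $\cC'$. An object $x\in\cC$ is compact if and only if all the $p_ix$ are. A continuous functor $T:\cC\to\cC'$ is compact, among continuous functors, if and only if all the $p'_jTq_i$ are.
\end{lemma}
\begin{proof}
The first claim follows from $\Hom(x,q_ip_i-)=\Hom(p_ix,p_i-)$ and the continuity of the $q_i$. The functors $T\mapsto p'_jTq_i$ have the continuous right adjoints $T'\mapsto q'_jT'p_i$, and they form a cover of the category of continuous functors. So the second claim is a case of the first.
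\end{proof}

\begin{lemma}\label{lem:smooth}
For quasi-compact toric open subsets $V,V'\subset X$, the functor $T_{V,V'}:\cM(V)\to\cM(V\cap V')\to\cM(V')$, given by restriction followed by direct image, is compact.
\end{lemma}
\begin{proof}
By the \v{C}ech resolution, restriction to the affine toric charts is a cover. By Lemma~\ref{lem:cover} we may thus assume that $V$, $V'$ and $V\cap V'$ are affine, with weight-graded coordinate rings $R_1$, $R_2$ and $R_3$. Put $E_a=E\otimes_{k[t]}R_a$. Since $u$ is invertible, $E_a$ and its twist by weight $1$ generate the graded $E_a$-modules. Their endomorphisms form the dg algebra $B_a$ of $2\times2$ matrices whose $(i,j)$ entry is an element of $E_a$ of weight $j-i$. We must show that $B_3$ is a perfect $B_1$-$B_2$-bimodule.

As $X$ is smooth and separated, $R_3$ is a perfect graded $R_1\otimes R_2$-module. By extension of scalars, $E_3\otimes_{R_3}E_3$ is a perfect graded $E_1$-$E_2$-bimodule. The kernel of the multiplication $E_3\otimes_{R_3}E_3\to E_3$ is freely generated by the cocycle $\epsilon\otimes1-1\otimes\epsilon$, so it is a shifted and twisted copy of $E_3\otimes_{R_3}E_3$. Hence $E_3$ is a perfect graded bimodule.

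For a weight-graded algebra or bimodule $N$, let $N^\#$ consist of the $2\times2$ matrices whose $(i,j)$ entry involves only weights congruent to $j-i$ modulo $2$. The functor $N\mapsto N^\#$ is exact. It sends a twist of $E_1\otimes E_2$ to a sum of two bimodules of the form $E_1^\#e_i\otimes e_jE_2^\#$, where the $e_i$ are the diagonal idempotents. Therefore $E_3^\#$ is a perfect $E_1^\#$-$E_2^\#$-bimodule.

Now $E_a^\#=B_a\otimes k[u^{\pm1}]$. Let $\Delta$ be the diagonal bimodule of $k[u^{\pm1}]$, which is perfect and non-zero. We have shown that $B_3\otimes\Delta$ is compact. So the functor
$$N\mapsto\mathbf{R}\Hom(B_3\otimes\Delta,N\otimes\Delta)\simeq\mathbf{R}\Hom(B_3,N\otimes\mathbf{R}\End(\Delta))$$
on $B_1$-$B_2$-bimodules preserves sums. The same holds for its direct summand $\mathbf{R}\Hom(B_3,-)$.
\end{proof}

Let $\cF$ be an equivariant perfect complex on $V$ whose support is proper over $\bbA^1$. For every compact $x\in\cM(V)$,
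\begin{equation}\label{eq:finite}
\text{each weight space $\mathbf{R}\Gamma(V,x\otimes\cF)_j$ is a perfect complex over $k$.}
\end{equation}
Indeed, we may take $x=E\otimes\cF'$ with $\cF'$ a line bundle. By \eqref{eq:E}, $\mathbf{R}\Gamma(V,x\otimes\cF)$ is then the tensor product of $k[u^{\pm1}]$ with the perfect complex $\mathbf{R}\Gamma(V,\cF'\otimes\cF\otimes\cO/t)$, and $u$ has non-zero weight. The sum of the weight spaces of weights $0$ and $1$ therefore defines a morphism
$$\lambda_V(\cF):U(\cM(V))\too\one\,,$$
which is additive in exact triangles of complexes $\cF$. Let $\nu_V:\one\to U(\cM(V))$ be the class of $E\otimes\cO_V$.

\begin{lemma}\label{lem:lambda}
If $Z_n\subset V$, then $\lambda_V(\cO_{Z_n})\circ\nu_V=\id$. If $S_n\subset V$, then $\lambda_V(\cO_{Z_{n-2}})=\lambda_V(\cO_{Z_n})$.
\end{lemma}
\begin{proof}
The first claim follows from (b) and \eqref{eq:E}. By (c), the class $[\cO_{Z_{n-2}}]-[\cO_{Z_n}]\in G_0^{\bbG_m}(S_n)$ restricts to zero in $G_0^{\bbG_m}(\bbP^1\times\bbG_m)=K_0(\bbP^1)$. So it is a combination of classes of coherent sheaves $\cF$ on $S_n$ with $t\cF=0$. For such a sheaf, the projection formula makes $\mathbf{R}\Gamma(V,x\otimes\cF)$ a module over $E/tE=k[\epsilon^{\pm1}]$, naturally in $x$. In this algebra $\epsilon$ is an invertible cocycle. Thus the weight spaces of weights $0$ and $1$ differ by a shift by one, and $\lambda_V(\cF)=0$.
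\end{proof}

\subsection*{Proof of Proposition~\ref{prop:torus}}
Put $\cC_i=\cM(V_i)\otimes\cD(\cA)$ for $i=0,1$, and
$$\cC_{01}=(\cM(W_1)\times\cM(W_2))\otimes\cD(\cA)\,.$$
Let $r_1:\cC_1\to\cC_{01}$ be the restriction. Let $r_0:\cC_0\to\cC_{01}$ be the restriction to $W_1$ and $W_0$, followed on the second factor by $\gamma^8\otimes\Phi$. By \eqref{eq:product}, each $r_i$ has a continuous fully faithful right adjoint $s_i$, and its kernel is generated by compact objects of $\cC_i$. Define
$$\cC:=\cC_0\times_{\cC_{01}}\cC_1\,.$$
The projections $p_i:\cC\to\cC_i$ have continuous right adjoints $q_i$, with $p_iq_i=\id$ and $p_{1-i}q_i=s_{1-i}r_i$. Together with the projection to $\cC_{01}$ they form a cover. Since that projection factors through $p_0$, it suffices to consider the indices $0$ and $1$ when applying Lemma~\ref{lem:cover}.

\emph{Compact generation and properness.} Consider the objects $G=(E\otimes\cF)\boxtimes a$ of $\cC_i$, where $a\in\cA$ and $\cF$ is an equivariant coherent sheaf on some $Y_n$ with $4i\le n\le4i+4$. Since $Y_n$ is closed in $X$, the object $p_{1-i}q_iG$ is a sum of two objects $(E\otimes\cF')\boxtimes a'$. Here $a'$ is compact, and $\cF'$ is a coherent sheaf on $V_{1-i}$ with support inside $W_{1-i}\cup W_{2-i}$. Such objects are compact and left orthogonal to the kernel of $r_{1-i}$. Consequently $q_iG$ is compact and left orthogonal to the kernel of $p_i$. So, for $x\in\cC$,
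\begin{equation}\label{eq:hom}
\mathbf{R}\Hom(q_iG,x)\simeq\mathbf{R}\Hom(G,p_ix)\simeq\mathbf{R}\Gamma\big(V_i,\mathbf{R}\Hom_\cA(a,p_ix)\otimes\cF^\vee\big)_0\,.
\end{equation}

Suppose that \eqref{eq:hom} vanishes for all $i$ and $G$. Then $p_ix\otimes\cO_{Y_n}=0$ for $4i\le n\le4i+4$. The two other components of $V_i\cap t^{-1}(0)$ lie in $W_i$ and $W_{i+1}$. There the gluing identifies them with open parts of components already treated for $p_{1-i}x$. Hence $p_ix\otimes\cO/t=0$, and so $x=0$. Thus the $q_iG$ are compact generators of $\cC$. When $x$ is compact, \eqref{eq:hom} is perfect over $k$, by \eqref{eq:finite} and the properness of $\cA$. The compact objects of $\cC$ therefore form a proper dg category.

\emph{Smoothness.} We have $p_iq_i=T_{V_i,V_i}\otimes\id$ and
\begin{eqnarray*}
p_1q_0&=&(T_{V_0,V_1}\otimes\id)\oplus(T_{V_2,V_1}\gamma^8\otimes\Phi)\\
p_0q_1&=&(T_{V_1,V_0}\otimes\id)\oplus(\gamma^{-8}T_{V_1,V_2}\otimes\Phi^{-1})\,.
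\end{eqnarray*}
These functors are compact by Lemma~\ref{lem:smooth} and the smoothness of $\cA$. By Lemma~\ref{lem:cover}, $\id_\cC$ is compact. Hence $U(\cC)\in\NChow(k)$.

\emph{The motive.} The localizations $p_1$ and $r_0$ have the same kernel. It is generated by objects which are compact in both $\cC$ and $\cC_0$. Comparing the two exact sequences of categories of compact objects, we see that $U(\cC)$ is the fibre of
\begin{equation}\label{eq:MV}
(r_0,-r_1):U(\cC_0)\oplus U(\cC_1)\too U(\cC_{01})\,.
\end{equation}
The morphisms $\nu$ commute with restriction and with $\gamma$. So do the morphisms
$$\lambda_{W_i}(\cO_{Z_{4i}})\qquad\text{and}\qquad\lambda_{V_i}(\cO_{Z_{4i}})=\lambda_{V_i}(\cO_{Z_{4i+4}})\,,$$
which are retractions of them; see Lemma~\ref{lem:lambda}. After tensoring with $U(\cA)$, they exhibit the endomorphism $(a_0,a_1)\mapsto(a_0-a_1,\Phi a_0-a_1)$ of $U(\cA)^{\oplus2}$ as a retract of \eqref{eq:MV} in the homotopy category. The fibre of this endomorphism is $N=\fib(\id-U(\Phi))$. Completing to morphisms of triangles gives $N\to U(\cC)\to N$, and the composite is invertible by the five lemma. So $N$ is a direct summand of $U(\cC)$. \qed

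%-------------------------------------------------------------------
\section{Cones of correspondences}\label{sec:cones}
%-------------------------------------------------------------------
We now take for $\Phi$ a Serre functor. The computation mimics the classical relation between the monodromy, the Seifert form and the intersection form.

\begin{proposition}\label{prop:cones}
The subcategory $\NChow(k)$ is stable under shifts and cones.
\end{proposition}
\begin{proof}
It is stable under sums, summands and duals, so it suffices to treat fibres. A morphism between summands of $U(\cA_1)$ and $U(\cA_2)$ extends by zero to an endomorphism of $U(\cA_1\times\cA_2)$, whose fibre contains the original fibre as a summand. We thus need only consider an endomorphism $f$ of $U(\cA)$, with $\cA$ smooth and proper.

Let $S$ be the Serre functor of $\cA$; see \cite[\S4]{Konts}. Every endofunctor $T$ of the perfect $\cA$-modules has adjoints $T^L$ and $T^R$, with $ST^L=T^RS$. Put $T^\dagger=ST^L$. Then $T^{\dagger\dagger}=S(T^RS)^L=T$, so $\dagger$ induces an additive involution of $\End(U(\cA))$. For a square matrix $\Theta$ over this ring, put $(\Theta^\dagger)_{ab}=(\Theta_{ba})^\dagger$.

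We claim that $\fib(\Theta-\Theta^\dagger)\in\NChow(k)$ whenever all diagonal entries of $\Theta$ are $1$. For $a<b$, replace $\Theta_{ab}$ by $\Theta_{ab}-(\Theta_{ba})^\dagger$ and $\Theta_{ba}$ by $0$. This makes $\Theta$ upper triangular and does not change $\Theta-\Theta^\dagger$. Represent the entries above the diagonal by perfect bimodules. Let $\cB$ be the triangular dg category which they form with copies of $\cA$ on the diagonal, all products of two off-diagonal terms being zero. It is an iterated gluing of smooth and proper dg categories along perfect bimodules, hence smooth and proper; see \cite[\S3]{Orlov}.

The inclusions $i_a$ of its semi-orthogonal components satisfy $[i_a^Ri_b]=\Theta_{ab}$. They induce an isomorphism $\bigoplus_aU(\cA)\to U(\cB)$. Since $\Theta$ is invertible, the $i_a^R$ induce an isomorphism in the other direction. For the Serre functor $S_\cB$ we have
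$$i_a^RS_\cB\,i_b\simeq S\,i_a^Li_b\simeq(i_b^Ri_a)^\dagger\,.$$
The two isomorphisms therefore turn $\id-U(S_\cB)$ into $\Theta-\Theta^\dagger$. The claim follows from Proposition~\ref{prop:torus}.

Now let $\Theta_0$ be the $6\times6$ matrix with entry $f$ at $(1,2)$, entry $1$ at $(3,4)$ and $(5,6)$, and zero elsewhere. Let $P\in\mathrm{GL}_6(\bbZ)$ have the columns
$$e_3+e_4\,,\qquad e_5+e_6\,,\qquad e_3+e_4+e_j\ \ (j=1,2,5)\,,\qquad e_3+e_5+e_6\,.$$
The form $c_1c_2f+c_3c_4+c_5c_6$ takes the value $1$ on each column. So the claim applies to $\Theta=P^t\Theta_0P$. Since $\Theta-\Theta^\dagger=P^t(\Theta_0-\Theta_0^\dagger)P$ and $1^\dagger=[S]$ is invertible, the fibre of $\Theta-\Theta^\dagger$ is $\fib(f)\oplus\fib(f^\dagger)$.
\end{proof}

%-------------------------------------------------------------------
\section{Symbols}\label{sec:symbols}
%-------------------------------------------------------------------
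Elements $y_1,\ldots,y_n\in k^\times$ have a symbol $\xi=\{y_1,\ldots,y_n\}\in K_n(k)$, which we view as a morphism $\one[n]\to\one$. We need two facts: a generic symbol does not annihilate a given correspondence, and suitable symbols kill two objects from which $\one$ can be recovered.

\begin{lemma}\label{lem:generic}
Let $g:L\to\one$ be a morphism of $\NChow(k)$ which is not $F$-torsion, and let $n\ge1$.

\textup{(i)} Over the field of rational functions $k(y_1,\ldots,y_n)$, the morphism $g\otimes\{y_1,\ldots,y_n\}$ is not $F$-torsion.

\textup{(ii)} If $(k,F)$ is large, there are $y_1,\ldots,y_n\in k^\times$ such that $g\otimes\{y_1,\ldots,y_n\}$ is not $F$-torsion over $k$.
\end{lemma}
\begin{proof}
By \eqref{eq:corep}, we may regard $g$ as an element of $K_0(\cA)$, with $\cA$ smooth and proper. The morphism in question is its product with the symbol.

Let $l$ be a field over which $\cA$ is defined, and let $R=l[y]_{(y)}$. Tensor the localization sequence of $R\to l(y)$ with $\cA$. Compose its boundary map with the forgetful functor from torsion $R$-modules to $l$-modules. This gives a residue $\partial:K_{j+1}(\cA_{l(y)})\to K_j(\cA_l)$ with $\partial(\{y\}\cdot z)=\pm z$ for $z\in K_j(\cA_l)$. So multiplication by $\{y\}$ is injective on $K_j(\cA_l)$, and (i) follows by induction.

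By \cite{Toen}, a smooth and proper dg algebra descends to a finitely generated subfield. Hence $\cA$ and $g$ descend to such a subfield $l\subset k$, and $g$ is not $F$-torsion over any intermediate field. If $k=k_0(z_1,z_2,\ldots)$, enlarge $l$ so that $k=l(y_1,\ldots,y_n)$ is purely transcendental over it, and apply (i).

In the other case, choose $y_1,\ldots,y_n\in k$ algebraically independent over $l$. By (i), it suffices to know that $K_j(\cA_{l'})\to K_j(\cA_{l''})$ has torsion kernel for every field extension $l''/l'$ over $l$. By continuity we may assume that the extension is simple. The transcendental case was just proved, and the finite case follows from the transfer.
\end{proof}

In the next lemma, arrows of a stable symmetric monoidal $\infty$-category are regarded as objects of the $\infty$-category of arrows.

\begin{lemma}\label{lem:arrows}
Let $\alpha$ be a morphism from $\iota:P\to Q$ to $\iota':P'\to Q'$ whose two components are null-homotopic. Then there is a morphism $\delta:P[1]\to Q'$ with the following property. For every $f:\one\to M$, the map on cones induced by $\alpha$ is, up to sign, the composite
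$$\cone(f\otimes\iota)\too P[1]\stackrel{f\otimes\delta}{\too}M\otimes Q'\too\cone(f\otimes\iota')\,.$$
\end{lemma}
\begin{proof}
There is a natural exact sequence
$$\Hom(P[1],Q')\too\Hom(\iota,\iota')\too\Hom(P,P')\times\Hom(Q,Q')\,.$$
Hence, for some $\delta$, the morphism $\alpha$ factors as
$$(P\to Q)\too(P\to0)\too(0\to P[1])\stackrel{\delta}{\too}(0\to Q')\too(P'\to Q')\,.$$
The second map is the connecting morphism of $(0\to P)\to\id_P\to(P\to0)$. The exact functor $\cone(f\otimes-)$ sends it to $\pm f\otimes\id_{P[1]}$, and sends the third map to $\id_M\otimes\delta$.
\end{proof}

The obstruction used in the following proof is classical; compare \cite{Strickland}.

\begin{lemma}\label{lem:kills}
If $n\ge2$ is even, then $\xi=\{y_1,\ldots,y_n\}$ kills $\cone(\xi)$.
\end{lemma}
\begin{proof}
Let $\Lambda=\Sigma^\infty_+B\bbZ^n$. The $y_i$ define a map of commutative ring spectra $\Lambda\to K(k)$, and so a symmetric monoidal functor from perfect $\Lambda$-modules to $\Mot(k)$. Over the stable homotopy groups of spheres, $\pi_\ast\Lambda$ is free on the square-free monomials in the reduced classes of the $n$ circles. These classes map to the $\{y_i\}$. It therefore suffices to prove the statement for $\Lambda$-modules, with $\xi$ the product of the $n$ classes.

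Write $\xi:I\to\one$, where $I=\one[n]$. Tensoring with $\xi$ gives a morphism from the arrow $\id_I\otimes\xi$ to the arrow $\xi$, with components $(\xi\otimes\id_I,\xi)$. There is a second morphism between these arrows, with components $(\id_I\otimes\xi,\xi)$. It factors through the arrow $\id_I$, so it induces zero on cones. As $n$ is even, the symmetry of $I\otimes I$ is homotopic to the identity. The difference of the two morphisms thus has null-homotopic components. By Lemma~\ref{lem:arrows}, $\xi\otimes\id_{\cone(\xi)}$ is a composite
\begin{equation}\label{eq:obstruction}
I\otimes\cone(\xi)\too\one[2n+1]\stackrel{\delta}{\too}\one\too\cone(\xi)\qquad\delta\in\pi_{2n+1}\Lambda\,.
\end{equation}

Extend scalars along the ring map which collapses the $i^{\mathrm{th}}$ circle. Then $\xi$ becomes zero, hence so does \eqref{eq:obstruction}. Moreover, the first map of \eqref{eq:obstruction} becomes a split epimorphism and the last a split monomorphism. So $\delta$ becomes zero. As this holds for every $i$, the class $\delta$ is a multiple of $\xi$, and \eqref{eq:obstruction} vanishes.
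\end{proof}

\begin{proposition}\label{prop:unit}
Let $(n,m)$ be $(2,2)$ or $(4,1)$, and let $\xi=\{y_1,\ldots,y_n\}$. Then $m\xi^2=0$. Moreover, there is a morphism $\iota:P\to Q$ in $\NChow(k)$ such that $m^2\xi$ kills $P$ and $Q$, and $\one$ is a direct summand of $\cone(\iota)$.
\end{proposition}
\begin{proof}
Since $\{y,y\}=\{-1,y\}$, we have $\xi^2=\pm\{-1\}^n\xi$. The class $\{-1\}$ is the image of the Hopf element $\eta$, and $2\eta=0=\eta^4$. Hence $m\xi^2=0$. The octahedral axiom, applied to $m\xi\circ\xi[n]=0$, gives a triangle
$$\cone(m\xi)[-1]\stackrel{\iota}{\too}\cone(\xi)[n]\too\one\oplus\one[2n+1]\,.$$
Its terms belong to $\NChow(k)$ by Proposition~\ref{prop:cones}. By Lemma~\ref{lem:kills}, $\xi$ kills $\cone(\xi)$. The object $\cone(m\xi)$ is an extension of $\cone(m\cdot\id_\one)$ by $\cone(\xi)$, and $m^2$ kills the former. So $m^2\xi$ kills $\cone(m\xi)$.
\end{proof}

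In the next two sections we take $(n,m)=(2,2)$ if $\chr F\neq2$, and $(n,m)=(4,1)$ otherwise. In both cases $m$ is invertible in $F$.

%-------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:main}}
%-------------------------------------------------------------------
Base change preserves traces. So a correspondence which factors through a numerically trivial motive over some extension of $k$ belongs to $\cN=\Ker$.

For the converse, Lemma~\ref{lem:criteria}(i) reduces us to a morphism $f:\one\to M$ of $\NChow(k)$ with $f_F\in\cN$. Its fibre $g:L\to\one$ lies in $\NChow(k)$ by Proposition~\ref{prop:cones}, and is not $F$-torsion by Lemma~\ref{lem:criteria}(ii). In case (i), replace $k$ by $k(y_1,\ldots,y_n)$. In case (ii), keep $k$. In both cases, Lemma~\ref{lem:generic} provides a symbol $\xi$ of length $n$ such that $g\otimes\xi$ is not $F$-torsion.

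Put $\zeta=m^2\xi$, take $\iota:P\to Q$ as in Proposition~\ref{prop:unit}, and define
$$N:=\cone(f\otimes\iota:P\too M\otimes Q)\in\NChow(k)\,.$$
The morphisms of arrows $\id_\one\to f\to\id_M$ induce maps
$$\cone(\iota)\too N\too M\otimes\cone(\iota)$$
with composite $f\otimes\id$. Since $\one$ is a direct summand of $\cone(\iota)$, the morphism $f$ factors through $N$.

It remains to show that $N_F$ is numerically trivial. Tensoring with $\zeta$ gives a morphism of arrows $\iota[n]\to\iota$. Its components vanish, because $\zeta$ kills $P$ and $Q$. By Lemma~\ref{lem:arrows}, $\zeta\otimes\id_N$ factors through a morphism of the form $f\otimes\delta$. But $g\otimes f=f\circ g=0$. Hence $g\otimes\zeta$ kills $N$. As $g\otimes\zeta$ is not $F$-torsion, Lemma~\ref{lem:criteria}(iii) applies. \qed

%-------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:abelian}}
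%-------------------------------------------------------------------
We omit the subscript $F$ when applying $H$. Since $H$ is full and $\cQ\neq0$, the unit of $\cQ$ has endomorphism ring $F$. Therefore the tensor product of $\cQ$ is exact and its unit is simple \cite[Props.~1.16 and 1.17]{DM}. The kernel of $H$ is a proper $\otimes$-ideal, so it is contained in $\cN$.

Suppose that the inclusion is strict. By Lemma~\ref{lem:criteria}(i), there is a morphism $f:\one\to M$ of $\NChow(k)$ with $f_F\in\cN$ and $H(f)\neq0$. Then $H(f)$ is a monomorphism. Let $g:L\to\one$ be the fibre of $f$. As in the previous section, choose a symbol $\xi$ of length $n$ such that $g\otimes\xi$ is not $F$-torsion.

We have $H(\xi)=0$. Otherwise $H(\xi)$, and hence $H(\xi\otimes\xi)$, would be an epimorphism onto the unit, whereas $m\xi^2=0$. Now choose a morphism of triangles
$$\begin{array}{ccccccc}
L[n]&\stackrel{g\otimes\xi}{\too}&\one&\stackrel{f'}{\too}&M'&\too&L[n+1]\\
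\downarrow&&\|&&\ \downarrow{\scriptstyle\varphi}&&\downarrow\\
L&\stackrel{g}{\too}&\one&\stackrel{f}{\too}&M&\stackrel{h}{\too}&L[1]
\end{array}$$
whose outer vertical maps are $\id_L\otimes\xi$ and its shift. All objects belong to $\NChow(k)$ by Proposition~\ref{prop:cones}. The right-hand square shows that $H(h\circ\varphi)=0$.

Consider $\psi=\id_M\otimes f-f\otimes\id_M:M\to M\otimes M$. Since $\psi\circ f=0$, it factors through $h$. Thus $H(\psi\circ\varphi)=0$. Let $\pi:H(M)\to C$ be the cokernel of $H(f)$. Then
$$(\pi\otimes\id)\circ H(\psi)=(\id_C\otimes H(f))\circ\pi\,,$$
and $\id_C\otimes H(f)$ is a monomorphism. It follows that $\pi\circ H(\varphi)=0$. So $H(\varphi)=H(f)\circ\rho$ for some morphism $\rho$ from $H(M')$ to the unit. As $\varphi\circ f'=f$, we get $\rho\circ H(f')=\id$.

Since $H$ is full, $\rho$ lifts to a retraction of $f'_F$. Hence $f'_F\notin\cN$. By Lemma~\ref{lem:criteria}(ii), $g\otimes\xi$ is then $F$-torsion, a contradiction. The last assertion of the theorem is the case where $H$ is the quotient functor. \qed

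%-------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:wedderburn}}
%-------------------------------------------------------------------
\subsection*{Semi-simplicity}
By \cite{Galois,Positive}, for every $k$ the category $\NNumK(k)_F$ is abelian semi-simple with finite dimensional Hom-spaces when $\chr F=0$. For $F=\overline{\bbQ}$ it has a fibre functor to finite dimensional super vector spaces.

Let $\chr F=\ell>0$, and let $\cA$ be smooth and proper. Let $\Omega$ be the quotient of the ring $\End(U(\cA))$ by the kernel of the trace form. It has finite rank and carries a non-degenerate integral bilinear form, so it is a finitely generated abelian group. Thus each $f\in\Omega$ acts on the fibre functor with eigenvalues $\alpha_i$ which are algebraic integers, and $\tr(f^j)=\sum_i\pm\alpha_i^j$. Consequently $\tr(f^\ell)\equiv\tr(f)\pmod\ell$.

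The endomorphism algebra of $U(\cA)$ in $\NNumK(k)_{\bbF_\ell}$ is the quotient of $\Omega/\ell$ by the kernel of the trace form. By the congruence, its nilpotent elements have trace zero. So its radical vanishes. Since $\bbF_\ell$ is perfect, it stays semi-simple over $F$. We conclude by \cite[Lemma~2]{Jannsen}: a pseudo-abelian $F$-linear category whose endomorphism algebras are finite dimensional and semi-simple is abelian semi-simple.

\subsection*{The simple objects}
Now let $F$ be a prime field and let $k$ be not algebraic over a finite field. Then $k^\times$ has rank $|k|$. Every smooth and proper dg category is Morita equivalent to a homotopy retract of a finite cell dg algebra \cite{TV}. Hence there are at most $|k|$ of them, and at most $|k|$ simple numerical motives. It remains to construct, for each $D$, a family of $|k|$ pairwise non-isomorphic numerical motives with endomorphism algebra $D$. We use the method of Brenner and Corner \cite{Brenner,Corner} for realizing a ring by a system of linear maps.

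Choose a ring $R$, with a $\bbZ$-basis $r_1=1,r_2,\ldots,r_d$, such that $R\otimes F\simeq D$. If $F=\bbQ$ take an order in $D$, and if $F=\bbF_\ell$ lift a monic polynomial defining the finite field $D$. Choose $c\in\{1,2\}$ with $c+1\neq0$ in $F$. For $i\le d$ and $j\le c$, let $\omega_{ij}:R\to R^c$ be right multiplication by $r_i$ followed by the inclusion of the $j^{\mathrm{th}}$ summand. For a multiplicatively independent family $y=(y_{ij})$ in $k^\times$, put
$$N_y:=\cone\Big(\sum\nolimits_{i,j}\omega_{ij}\otimes\{y_{ij}\}:\one[1]^{\oplus d}\too\one^{\oplus cd}\Big)\,.$$
It belongs to $\NChow(k)$ by Proposition~\ref{prop:cones}.

Since $K_{-1}(k)=K_{-2}(k)=0$, every morphism $N_y\to N_{y'}$ extends uniquely to a morphism of the defining triangles. This gives a surjection, compatible with composition, from $\Hom(N_y,N_{y'})$ onto the set of pairs $(a,b)\in\End_\bbZ(R)\times\End_\bbZ(R^c)$ such that
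\begin{equation}\label{eq:pairs}
\sum\nolimits_{i,j}\omega_{ij}a\otimes y'_{ij}=\sum\nolimits_{i,j}b\,\omega_{ij}\otimes y_{ij}\qquad\text{in }\Hom_\bbZ(R,R^c)\otimes k^\times\,.
\end{equation}

If $y=y'$, then \eqref{eq:pairs} says that $\omega_{ij}a=b\,\omega_{ij}$ for all $i,j$. The equations with $i=1$ give $b=a^{\oplus c}$. The others say that $a$ is left multiplication by an element of $R$. We obtain a surjective ring homomorphism $\End(N_y)\to R$.

Traces can be computed after applying the symmetric monoidal functor $-\otimes_{K(k)}\bbZ$ to the thick subcategory generated by $\one$. It sends $N_y$ to $R^c\oplus R[2]$. So the trace on $\End(N_y)$ is $c+1$ times the regular trace of $R$. The regular trace form of $D$ is non-degenerate, because either $F=\bbQ$ or $D$ is a finite field. Hence $N_y$ has endomorphism algebra $D$ in $\NNumK(k)_F$. In particular, it is simple there.

If the union of two disjoint families $y$ and $y'$ is multiplicatively independent, then \eqref{eq:pairs} forces $a=0$ and $b=0$. Every composite $N_y\to N_{y'}\to N_y$ then has trace zero, so the two simple objects are not isomorphic. Partitioning a multiplicatively independent subset of $k^\times$ of cardinality $|k|$ into families of size $cd$ completes the proof. \qed

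\end{document}
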